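\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}

\title{Ergodicity of the Soldier's Rule and the Modified Traffic Rule\\ under Moderately Biased Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The soldier's rule of G\'acs, Kurdyumov and Levin and the modified traffic rule are the classical simple candidates for storing a bit on a noisy line. Suppose that after each step every site is reset to $+$ with probability $p$ and to $-$ with probability $q$. We prove that both rules are ergodic, with exponential convergence, whenever $p>0$, $p\ge 2q$ and $q$ is below an absolute constant. No smallness of $p$ is required. For the soldier's rule, ergodicity at low noise was previously known only under a strong bias (Park, 1996). For the modified traffic rule we know of no earlier result at low noise.

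The proof passes to a scaling limit in which the errors form Poisson processes. There an explicit exploration algorithm and a linear potential function show that the $+$ phase advances at positive speed. The unbiased case $p=q$ remains open.
\end{abstract}

\section{Introduction}

A probabilistic cellular automaton (PCA) is ergodic if it eventually forgets its initial state. G\'acs~\cite{Gacs} showed that a one-dimensional PCA with positive rates need not be ergodic, but his example is very complicated. Whether a simple rule can do the same is an old question, and the oldest candidate is the soldier's rule~\cite{GKL}. It erases every finite island of $-$ in a sea of $+$, and every finite island of $+$ in a sea of $-$, in linear time~\cite{GM}. The modified traffic rule~\cite{Kurka,KL} has the same property.

Bresler, Guo and Polyanskiy~\cite{BGP} developed a method for proving low-noise ergodicity by searching for a potential function with a linear program. For the soldier's rule their program was too large to solve, and they left its ergodicity open. We approach the problem through the large-scale geometry of the rule.

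\begin{definition}[The two rules]
A configuration is an element $x\in\{+1,-1\}^{\Z}$. The \emph{soldier's rule} is
\[(Sx)(n)=\operatorname{Maj}\big(x(n),\,x(n+x(n)),\,x(n+3x(n))\big).\]
The \emph{modified traffic rule} acts in two stages. It first replaces every occurrence of ${+}{-}$ by ${-}{+}$. It then simultaneously changes the $+$ in every occurrence of ${-}{-}{+}{-}$ to $-$, and the $-$ in every occurrence of ${+}{-}{+}{+}$ to $+$.
\end{definition}

Throughout, $S$ denotes either rule. Both have radius $3$, and both are unchanged if we exchange $+$ with $-$ and left with right.

\begin{definition}[Noise]
Independently, each space-time site carries a \emph{$+$ mark} with probability $p$, a \emph{$-$ mark} with probability $q$, and otherwise no mark. Given $\eta_t$, let $\zeta_{t+1}=S\eta_t$, and obtain $\eta_{t+1}$ by overwriting $\zeta_{t+1}$ with the marks of time $t+1$. The PCA is \emph{ergodic} if the law of $\eta_t$ converges weakly to the same limit from every initial law.
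\end{definition}

\subsection{Results}

\begin{theorem}\label{thm:main}
There is $q_0>0$ with the following property. Let $S$ be the soldier's rule or the modified traffic rule, and suppose that
\[p>0,\qquad p\ge 2q,\qquad q\le q_0,\]
or that the same holds with $p$ and $q$ exchanged. Then the PCA is ergodic. Moreover, there are $C,c>0$, depending on $p$ and $q$, such that any two copies $\eta,\eta'$ driven by the same marks satisfy
\[\Pr[\eta_t(n)\ne\eta'_t(n)]\le Ce^{-ct}\qquad\text{for all }n\text{ and }t.\]
\end{theorem}

At low noise the theorem covers every bias $p/(p+q)$ outside the interval $(1/3,2/3)$. It also covers every noise level once the ratio $p/q$ is at least $\max(2,1/q_0)$.

\begin{corollary}\label{cor:ring}
Under the same assumptions, the chain on a ring of $n$ sites has mixing time $O(\log n)$.
\end{corollary}

\begin{remark}
The question in~\cite{BGP} concerns in particular the binary symmetric channel, that is, $p=q$. We do not settle that case, or any ratio $p/q$ strictly between $1/2$ and $2$. Section~\ref{sec:future} describes the obstacle we see.
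\end{remark}

\subsection{Sketch of Main Ideas}

\paragraph{The gap.}
Consider a long block of $+$ with an arbitrary configuration to its right. Without noise, the right end of the block retreats at speed $1$, and a checkerboard region opens next to it. We call this region the \emph{gap}. A $+$ error in the gap starts an island of $+$ whose ends move with velocities $-3$ and $-1$. When the island reaches the block, the end of the block jumps forward. A $-$ error destroys the part of the gap to its right. Both effects appear on the scale $p^{-1/2}$, where the errors look like Poisson processes.

\paragraph{A linear potential.}
Let $a$ be the end of the block and $w$ the width of the gap. Suppose for a moment that islands joined the block instantly. With $\theta=p/(p+q)$, the two kinds of jumps then cancel exactly in the potential $a+\theta w$, which has constant drift $2\theta-1$. So any bias would make the block grow. The difficulty is that a $-$ error can land between the block and an island that has not yet joined it. At a moderate bias this happens a constant fraction of the time.

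\paragraph{One error is never enough.}
Such a $-$ error starts an island of its own, which collides with the $+$ island. The $+$ island is older, and we show that it always survives the collision. We therefore give up on an island only after finding a second error. We search for errors along the direction in which they travel, so that the unread part of the noise stays independent of our decisions. The cost of giving up is then an explicit Gaussian integral. At $p=2q$ it is less than the drift $1/3$.

\paragraph{Back to the lattice.}
Only errors of one parity act on a checkerboard, and this parity depends on the initial state. We relabel the marks adaptively so that the effective ones are still independent. A block construction then turns growth of the $+$ phase into a coupling.

\subsection{Outline}
Section~\ref{sec:prelim} states two results from percolation theory. Section~\ref{sec:local} establishes the local properties of the rules. Section~\ref{sec:front} analyzes the continuum front, and Section~\ref{sec:block} transfers the result to the lattice. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.

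\subsection{Related Literature}

\paragraph{The soldier's rule under noise.}
The closest earlier work is Park's thesis~\cite{Park}. It proves ergodicity of the soldier's rule and of two-line voting under small, strongly biased noise, and it shows that the relaxation time is $\exp(\Theta(\log^2(1/\epsilon)))$ at noise level $\epsilon$. The strong bias allows Park to use sparsity and renormalization. The idea that favored errors in the checkerboard make a large island grow goes back to that work. What is new here is an analysis in which the two kinds of errors compete at comparable rates on the same scale.

For the deterministic motion of the interfaces see~\cite{GM,DMC}. Taati~\cite{Taati} discusses both rules as candidates for bistability and for density classification.

\paragraph{Other ergodicity criteria.}
Gray~\cite{Gray} proved ergodicity of attractive nearest-neighbor spin systems with positive rates by following edges. Local potential functions were used in~\cite{HMM,BGP}, and the drift of island boundaries in~\cite{Casse}. Further classes of noisy automata are treated in~\cite{MST}. Our two rules are not monotone and have radius $3$. The comparison with oriented percolation in Section~\ref{sec:proof} is the standard block method~\cite{TenLectures}.

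\subsection{Future Directions}\label{sec:future}
The constant $2$ is not optimal. Our algorithm gives up after two errors, and it ignores the $+$ errors that could help an island. A more patient algorithm, perhaps evaluated by computer, should lower the constant.

The unbiased case seems to need a different idea. The following explanation is heuristic. When two islands collide, they create a stationary wall between two diffusing fronts. The wall survives for time $t$ with probability of order $1/t$, so its mean lifetime diverges. We therefore expect the interface between the two phases to have structure on all scales, which no bounded exploration can capture.

\section{Preliminaries}\label{sec:prelim}

We identify a configuration with its set $Z\subseteq\Z$ of $-$ sites. We use two known results.

\begin{lemma}[\cite{LSS}]\label{lem:LSS}
For every $D<\infty$ and $\theta<1$ there is $\delta>0$ such that every $D$-dependent family of $\{0,1\}$-valued variables indexed by $\Z$, each equal to $1$ with probability at least $1-\delta$, dominates an i.i.d.\ Bernoulli$(\theta)$ family.
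\end{lemma}

Let $\mathbb L=\{(i,k):k\ge0,\ i+k\text{ even}\}$, with bonds from $(i,k)$ to $(i\pm1,k+1)$.

\begin{lemma}[\cite{Durrett}, Sections 3, 10 and 11]\label{lem:OP}
Let the bonds of $\mathbb L$ be open independently with probability $b$. If $b<1$ is close enough to $1$, there are $C,\gamma>0$ such that the following hold.
\begin{enumerate}
\item A finite set $X$ of sites at level $0$ has a finite cluster with probability at most $Ce^{-\gamma|X|}$.
\item The probability that the cluster of $(0,0)$ reaches level $k$, but has no site $(i,k)$ with $i\ge k/2$, is at most $Ce^{-\gamma k}$. The same holds for $i\le -k/2$.
\end{enumerate}
\end{lemma}

Declare a site open if one of its two outgoing bonds is open. This shows that Lemma~\ref{lem:OP} also holds for site percolation with density close to $1$, where a path must be open except at its last site.

\section{Local Properties of the Two Rules}\label{sec:local}

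\begin{definition}
For the soldier's rule, $n$ is \emph{locked} in $Z$ if $n\in Z$ and $\{n-1,n-3\}\cap Z\neq\emptyset$. For the modified traffic rule, $n$ is \emph{locked} if $n-1,n\in Z$. For both rules:
\begin{itemize}
\item an interval is \emph{clear} if it contains no point of $Z$, and \emph{calm} if it contains no locked site;
\item a site $j$ is \emph{guarded} if it is not locked or if $j-1\in Z$;
\item a site $n$ is \emph{safe} if none of $n\pm1,n\pm3$ lies in $Z$.
\end{itemize}
\end{definition}

For example, a checkerboard is calm. Removing points from $Z$ creates no locked site, and neither does adding a safe site to $Z$.

\begin{lemma}\label{lem:local}
Let $Z'=SZ$.
\begin{enumerate}
\item[(a)] If $[n-3,n]$ is calm in $Z$, then $n$ is not locked in $Z'$.
\item[(b)] If $[n-2,n+2]$ is calm in $Z$ and $n\in Z'$, then $n+1,n+3\in Z$.
\item[(c)] If $r\ge l+2$ and $[l,r]$ is clear in $Z$, then $[l,r-1]$ is clear in $Z'$. If also $[l-5,l-1]$ is calm in $Z$, then $[l-3,r-1]$ is clear in $Z'$.
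\item[(d)] Let $[j-3,j-1]$ be calm in $Z$. Then $j$ is guarded in every subset of $Z'$. If also $j$ is guarded in $Z$, then in $Z'$ the site $j$ is not locked and $j+1$ is guarded.
\item[(e)] If $Z$ has no point within distance $6$ of $n$, then $S(Z\cup\{n\})=SZ$.
\item[(f)] If $[n-20,n+20]$ is calm in $Z$, then $n$ or $n+1$ is safe in $S^3Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The soldier's rule.} Say that $n$ is \emph{born} if $n\notin Z$ and $n+1,n+3\in Z$. Then $Z'$ consists of the locked sites and the born sites. This gives (b) and the first part of (c). Two born sites cannot be at distance $1$ or $3$, which gives (a).

For (d), suppose that $j-3,j\in Z'$. Then $j-3$ is born, so $j-3\notin Z$ and $j-2,j\in Z$. Hence $j$ is locked in $Z$, which forces $j-1\in Z$. But then $j-1$ is locked, a contradiction. So $j-3$ and $j$ are not both in $Z'$, and the first claim follows.

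Now let $j$ be guarded in $Z$. If $j$ were locked in $Z'$, then $j-1\in Z'$ would be born, so $j-1\notin Z$ and $j\in Z$. Thus $j$ would be locked and not guarded in $Z$, a contradiction. If $j+1$ were not guarded in $Z'$, then $j-2,j+1\in Z'$ and $j\notin Z'$. The site $j-2$ would be born, so $j-2\notin Z$ and $j-1,j+1\in Z$. Then $j+1$ is locked in $Z$, which forces $j\in Z$. So $j$ is locked in $Z$ and lies in $Z'$, again a contradiction.

\emph{The modified traffic rule.} Let $Y$ be the result of the first stage. Then $n\in Y$ exactly when $n$ is locked in $Z$, or $n\notin Z$ and $n+1\in Z$. Consequently, if $n$ is locked in $Y$, then $n-1$ is locked in $Z$. The second stage adds $n$ when $n-2,n-1,n+1\in Y$, and in that case $n-1$ is locked in $Y$. It removes $n$ when $n-1,n+1,n+2\notin Y$.

It follows that if $n$ is locked in $Z'$, then one of $n-1,n-2,n-3$ is locked in $Z$. This gives (a). It also gives (d), because for this rule every site is guarded.

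In (b), $Y$ is calm on $[n-1,n+3]$. So $n$ was not added, which means $n\in Y$ and $n\pm1\notin Y$. Since $n$ was not removed, $n+2\in Y$. Neither $n$ nor $n+2$ is locked in $Z$, so $n+1,n+3\in Z$. In (c), $Y$ is clear on $[l,r-1]$. Every site of this interval has a neighbor in it, so none is added.

\emph{Both rules.} The second part of (c) follows from (b), since for $l-3\le n\le l-1$ one of $n+1,n+3$ lies in $[l,r]$. Part (e) holds because $S\{n\}=S\emptyset=\emptyset$ and the radius is $3$.

For (f), suppose that neither site is safe. Then $S^3Z$ has two points $m<m+d$ in $[n-3,n+4]$ with $d\in\{1,3,5,7\}$. By (a) we may apply (b) three times. This gives $m+3,m+5,m+7,m+9\in Z$ and $m+d+3\in Z$. So $m+d+3$ is locked in $Z$, a contradiction.
\end{proof}

\section{The Front in the Continuum}\label{sec:front}

On a large scale, Lemma~\ref{lem:local} becomes a set of rules for intervals of $\mathbb R$ evolving in continuous time. In this section we take these rules as given. Section~\ref{sec:block} shows that the lattice obeys them.

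The half-plane $\mathbb R\times[0,\infty)$ carries two independent Poisson processes: \emph{seeds} of intensity $4/3$ and \emph{faults} of intensity $\lambda=2/3$. Clear intervals are calm, and overlapping intervals of the same kind may be united.

\begin{enumerate}
\item[(R1)] A clear interval stays clear, with its left end fixed and its right end moving at velocity $-1$, whatever points fall in it.
\item[(R2)] A calm interval stays calm, with its left end moving at velocity $3$ and its right end at velocity $1$. The left end stays fixed if it is the left end of a clear interval. A fault that falls in a calm interval, outside the clear intervals, cuts it in two.
\item[(R3)] A seed inside a calm interval starts a clear interval of length zero. The left end of a clear interval moves at velocity $-3$ as long as it lies inside a calm interval.
\end{enumerate}

\subsection{The Algorithm}

The state consists of a time $t$, a position $a$ and a width $w\ge0$. The \emph{gap} is the interval $(a,a+w)$. Start with $t=a=w=0$ and repeat the following steps.

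\begin{enumerate}
\item \textbf{Wait.} Let $t$ increase, with $a$ decreasing at rate $1$ and $w$ increasing at rate $2$, until a seed or a fault falls in the gap. Let $a+y$ be its position.
\item \textbf{Fault.} If it is a fault, set $w\leftarrow y$.
\item \textbf{Seed.} If it is a seed, run the following \emph{test of length $y$}. Use coordinates $(x,s)$ centered at $(a,t)$, and put $u=x-s$. Let
\[T_0=\{s\ge0,\ -s\le x\le y-3s\}.\]
If $T_0$ contains no fault, the test succeeds. Otherwise let $(x_1,s_1)$ be the fault in $T_0$ with the largest value $u_1$ of $u$, and put
\[z=y-3s_1-x_1,\qquad T_1=\{s\ge0,\ -s\le x\le y+z-3s,\ u<u_1\}.\]
If $T_1$ contains no fault, the test succeeds. Otherwise it fails, and $u_2$ denotes the largest value of $u$ among the faults in $T_1$.
\begin{itemize}
\item On success, set $a\leftarrow a+y$ and $w\leftarrow w-y$.
\item On failure, define the \emph{delay} $D=\max(0,-u_2/2)$, and set $t\leftarrow t+D$, $a\leftarrow a-D$ and $w\leftarrow0$.
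\end{itemize}
\end{enumerate}

Note that $0\le z\le y$ and $u_2\ge-y-z$, so $D\le y$.

Let $t_j$ and $y_j$ be the time and length of the $j$th successful test. Let $\ell_j$ be the line of velocity $-1$ through its seed, and let $\ell_0(t)=-t$. These lines are ordered from left to right. Define
\[i(t)=\max\{i:\ t_j+y_j\le t\text{ for all }1\le j\le i\},\qquad A(t)=\ell_{i(t)}(t).\]

\begin{lemma}\label{lem:certify}
Suppose that $[-L,0]$ is clear at time $0$ and that $A(t)>-L$ for all $t\le T$. Then (R1)--(R3) imply that $[-L,A(t)]$ is clear at each time $t\le T$.
\end{lemma}

\begin{proof}
Let $B_0$ be the initial clear interval. We show by induction that the $j$th successful seed starts a clear interval $B_j$ with three properties:
\begin{itemize}
\item its right end follows $\ell_j$, and it has positive length after time $t_j$;
\item it joins $B_{j-1}$ by time $t_j+y_j$;
\item together with the gap it forms a calm interval, as long as $a$ follows $\ell_j$.
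\end{itemize}
These properties imply the lemma. We use $B_{j-1}$ only until $B_j$ joins it. Until then $\ell_{j-1}\ge A>-L$, so the left end of $B_0$ plays no role.

Waiting and cutting the gap at a fault preserve the third property, by (R2). So does a failed test, after which the gap is empty. Consider a successful test, in its own coordinates. The right end of $B_{j-1}$ follows $x=-s$. By (R3) the seed starts $B_j=[y-3s,y-s]$. If $T_0$ contains no fault, the space between the two intervals stays calm, and they meet at $s=y/2$.

Otherwise the fault $(x_1,s_1)$ is the only one in $T_0\cup T_1$, because $T_0\cap\{u<u_1\}\subseteq T_1$. It cuts the calm interval in two. The left end of the right piece moves at velocity $3$. It meets the left end of $B_j$ at time $s_1+z/6$ and position $x_1+z/2$. From then on we keep the left end of $B_j$ fixed, using (R1).

The right end of the left piece follows $u=u_1$ and reaches $x_1+z/2$ at time $s_1+z/2$. At that time $B_j$ has length
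\[(y-s_1-z/2)-(x_1+z/2)=2s_1>0.\]
So $B_j$ survives, and the two calm pieces are reunited. By (R3) the left end of $B_j$ moves again, now along $x=y+z-3s$. Since $T_1$ contains no fault, it reaches $B_{j-1}$ at time $(y+z)/2\le y$.

In both cases $B_j$ keeps positive length. By (R2) the new gap to its right therefore stays calm until a fault falls in it.
\end{proof}

\subsection{The Cost of a Test}

In the state $(t,a,w)$, all later steps read only the wedge
\[\Gamma=\{(x,t+s):\ s\ge0,\ a-s<x<a+w+s\}.\]
We claim that $\Gamma$ has not been read before. Waiting reads it in order of increasing time, and a test reads $T_0$ and $T_1$ in order of decreasing $u$. In the coordinates of the test, both regions lie in $\{x+s\le y\}$. For $T_1$ this follows from
\[2(x+s)=(x+3s)+u\le y+z+u_1=2y-4s_1.\]
After a success the new wedge lies in $\{x+s>y\}$. After a failure it lies in $\{u<u_2\}$, whereas only $\{u\ge u_2\}$ was read. This proves the claim. Hence, given the past, the points in $\Gamma$ are always Poisson with the original intensities.

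Let $f(y)$ be the probability that a test of length $y$ fails, and let $g(y)=\E[D;\text{ the test fails}]$.

\begin{lemma}\label{lem:cost}
For every $y>0$,
\[f(y)\le\frac49\,y^4\Big(\frac1{96}+\frac3{64}\,e^{-y^2/12}\Big),\qquad g(y)\le\frac49\cdot\frac{y^5}{80}\,e^{-y^2/12}.\]
\end{lemma}

\begin{proof}
Use the coordinates $(u,s)$, which preserve area, and put $h(u)=(y-|u|)/4$. The section of $T_0$ at $u\in[-y,y]$ has length $h(u)$. We parametrize the first fault by $u_1$ and $d=z/4\in[0,h(u_1)]$. The section of $T_1$ at $u\in[-y-4d,u_1)$ has length $h(u)+d$. So on failure, $(u_1,d,u_2)$ has density
\[\lambda^2\,(h(u_2)+d)\,e^{-\lambda\cdot(\text{area read})}.\]
If $u_2<0$, the region read contains $T_0\cap\{u>0\}$, which has area $y^2/8$. In that case the exponential is at most $e^{-y^2/12}$. Otherwise we bound it by $1$.

By scaling, it remains to integrate $h(u_2)+d$ when $y=1$. The integral over $u_2>0$ is
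\[\int_0^1\!\int_0^{(1-u_1)/4}\Big(\frac{2u_1-u_1^2}{8}+d\,u_1\Big)\,\mathrm{d}d\,\mathrm{d}u_1=\frac1{32}\Big(\frac14+\frac1{12}\Big)=\frac1{96}.\]

For $u_2<0$, put $r=1-|u_1|$ and $k=\max(0,-u_1)$. The set $T_1\cap\{u<0\}$ is a triangle with base on $u=-k$ and extent $R=1-k+4d$ in the $u$ direction. Its area is $R^2/8$, and the mean of $|u|$ over it is $k+R/3$. As $d$ varies, $R$ ranges over $[1,1+r]$ if $u_1>0$ and over $[r,2r]$ if $u_1<0$. So the integral over $u_2<0$ is
\[\frac1{32}\int_0^1\Big(\int_1^{1+r}R^2\,\mathrm{d}R+\int_r^{2r}R^2\,\mathrm{d}R\Big)\mathrm{d}r=\frac1{32}\Big(\frac{11}{12}+\frac7{12}\Big)=\frac3{64}.\]
With the extra weight $|u_2|=2D$ it is
\[\frac1{32}\int_0^1\Big(\int_1^{1+r}\frac{R^3}3\,\mathrm{d}R+\int_r^{2r}\Big(1-r+\frac R3\Big)R^2\,\mathrm{d}R\Big)\mathrm{d}r=\frac1{32}\Big(\frac{13}{30}+\frac{11}{30}\Big)=\frac1{40}.\]
Since $\lambda^2=4/9$, the lemma follows.
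\end{proof}

\subsection{The Speed Is Positive}

\begin{proposition}\label{prop:speed}
Almost surely, $\liminf_{t\to\infty}A(t)/t>1/100$.
\end{proposition}

\begin{proof}
Let $\tau$ be the time spent waiting, so that $t$ equals $\tau$ plus the sum of the delays. As a function of $\tau$, the pair $(a,w)$ is a Markov process.

\paragraph{Step 1: The potential.}
Let $\Phi=a+2w/3$. While we wait, $\Phi$ grows at rate $1/3$. Faults change it at mean rate
\[-\frac23\int_0^w\frac23(w-y)\,\mathrm{d}y=-\frac{2w^2}9.\]
If every test succeeded, seeds would change it at mean rate $\frac43\int_0^w\frac y3\,\mathrm{d}y=\frac{2w^2}9$, and the two terms would cancel. A failure changes $\Phi$ by $-2w/3-D$ instead of $y/3$. So the drift of $\Phi$ is $1/3-G(w)$, where
\[G(w)=\frac43\int_0^w\Big[\Big(\frac y3+\frac{2w}3\Big)f(y)+g(y)\Big]\mathrm{d}y.\]
The function $G$ is increasing.

\paragraph{Step 2: The width of the gap.}
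Give a fault the \emph{level} $y$ and a seed the level $w-y$. Levels arrive with intensity $2$ on $(0,w)$, and after each arrival $w$ is at most the level. Add independent points at levels above $w$ and at negative times, to obtain a Poisson process of intensity $2$ on $(0,\infty)\times\mathbb R$. Let $W_\tau$ be the minimum of $c+2(\tau-\tau')$ over its points $(c,\tau')$ with $\tau'\le\tau$.

Then $w_\tau\le W_\tau$, and $W$ is stationary and ergodic. The event $W_\tau>y$ says that a triangle of area $y^2/4$ is empty, so $\Pr[W>y]=e^{-y^2/2}$. Consequently
\[\E[W;W>y]=ye^{-y^2/2}+\int_y^\infty e^{-r^2/2}\,\mathrm{d}r\le\Big(y+\frac1y\Big)e^{-y^2/2}.\]

\paragraph{Step 3: The mean cost.}
Recall that $\int_0^\infty y^3e^{-\alpha y^2}\mathrm{d}y=\alpha^{-2}/2$ and $\int_0^\infty y^5e^{-\alpha y^2}\mathrm{d}y=\alpha^{-3}$. With $\alpha=7/12$, Lemma~\ref{lem:cost} gives
\begin{align*}
\E G(W)&\le\frac43\int_0^\infty\Big[\Big(y+\frac2{3y}\Big)f(y)+g(y)\Big]e^{-y^2/2}\,\mathrm{d}y\\
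&\le\frac{16}{27}\Big[\frac1{96}\Big(8+\frac43\Big)+\frac3{64}\Big(\frac1{\alpha^3}+\frac1{3\alpha^2}\Big)+\frac1{80\alpha^3}\Big]\\
&<\frac{16}{27}\,(0.098+0.283+0.063)<0.27.
\end{align*}

\paragraph{Step 4: The law of large numbers.}
Jumps occur at rate $2w$. Each jump of $\Phi$ is at most $2w$ in absolute value, and each delay is at most $w$. So the compensated versions of $\Phi$ and of the sum of delays are martingales with variance $O(\tau)$, and they are almost surely $o(\tau)$. The ergodic theorem for $W$ now gives
\[\liminf\frac{\Phi}{\tau}\ge\frac13-\E G(W)>0.06,\qquad \limsup\frac t\tau\le1+2\,\E W^2=5.\]

The process $W$ has Gaussian tails and rises at bounded speed. Hence the largest gap $m(t)$ seen up to time $t$ is $o(t)$. Let $\ell(t)$ be the position at time $t$ of the line of the last success. It equals $a$ outside the delays and decreases during them, so $\liminf\ell(t)/t\ge0.06/5=0.012$. Every successful test begun by time $t-m(t)$ has $t_j+y_j\le t$. Therefore $A(t)\ge\ell(t-m(t))-m(t)$ for large $t$, which proves the proposition.
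\end{proof}

\section{From the Continuum to the Lattice}\label{sec:block}

In this section the chain starts from $\zeta_0$, before the marks of time $0$ are applied.

\begin{proposition}\label{prop:block}
For every $\delta>0$ there is $q_0>0$ with the following property. If $p>0$ and $q\le\min(q_0,p/2)$, then there are integers $N\ge10$ and $1\le H\le800N$ such that, for every $\zeta_0$ that is clear on $[0,3N]$, the event
\begin{equation}\label{eq:block}
\zeta_t\text{ is clear on }[N,2N]\text{ for all }0\le t\le H,\quad\text{and}\quad\zeta_H\text{ is clear on }[N,6N]
\end{equation}
has probability at least $1-\delta$.
\end{proposition}

We first find $p_0>0$ such that the conclusion holds for all $p\le p_0$ and $q\le p/2$. We then treat $p\ge p_0$.

\subsection{Small $p$}

\paragraph{The continuum event.}
By Proposition~\ref{prop:speed} and the bound $A(t)\ge-t$, there is $K>0$ such that
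\begin{equation}\label{eq:cont}
A(t)\ge t/100-K\qquad\text{for all }t\ge0
\end{equation}
holds with probability at least $1-\delta/2$. Put $\nu=K+1$ and $T=400\nu$. Start the algorithm at the right end of a clear interval $[0,3\nu]$. On the event \eqref{eq:cont}, Lemma~\ref{lem:certify} shows that $[0,2\nu+1+t/100]$ is clear at each time $t\le T+1$. At time $T$ this interval is $[0,6\nu+1]$.

Set $M=\sqrt{8/(3p)}$, $N=\lfloor\nu M\rfloor$ and $H=\lfloor TM\rfloor$. For small $p$ we have $N\ge10$ and $H\le800N$.

\paragraph{Relabeling the marks.}
Generate the $-$ marks in two stages. First place \emph{potential} $-$ marks with probability $p/2$, and then keep each one with probability $2q/p$. The argument below is valid whichever of them are kept.

Split $\Z$ into cells $\{2i,2i+1\}$. At time $t$, choose one site in each cell: the leftmost site that is safe in $\zeta_t$, or the left site if neither is safe. A \emph{seed} is a $+$ mark on a chosen site. A \emph{fault} is a potential $-$ mark on an unchosen site. All other marks, kept or not, are \emph{idle}.

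The choice at time $t$ depends only on $\zeta_0$ and on earlier marks. So the marks, indexed by time, by cell, and by whether the site is chosen, are still independent and identically distributed. In particular their law does not depend on $\zeta_0$. Divide space and time by $M$, so that a cell has area $2/M^2$. As $p\to0$, the seeds, the faults and the two kinds of idle marks converge to independent Poisson processes. The seeds have intensity $pM^2/2=4/3$ and the faults have intensity $2/3$.

\paragraph{The lattice obeys the rules.}
Since $w\le2t$, everything that the algorithm reads or draws while $t\le T+1$ lies in a fixed bounded box. Almost surely the limiting configuration $\xi$ has finitely many points in this box, all at distinct positive times. The proof of Lemma~\ref{lem:certify} then applies (R1)--(R3) along finitely many line segments. Almost surely no point of $\xi$ lies on one of these segments, except on a segment defined to pass through that point. Fix such a $\xi$ satisfying \eqref{eq:cont}.

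Consider any sequence of lattice histories, with $p\to0$, whose rescaled marks in the box converge to $\xi$. We claim that every interval shown to be clear or calm in Lemma~\ref{lem:certify} has the same property on the lattice, after rescaling and trimming $o(M)$ sites from its ends.

The marks are at mutual distances of order $M$. They are also at distance of order $M$ from all segments other than their own. So we may check each rule using the noiseless dynamics and isolated marks.

\begin{itemize}
\item \emph{Rule (R1).} The motion of the ends is Lemma~\ref{lem:local}(c). A $-$ mark inside a clear interval has no effect on the next $\zeta$, by Lemma~\ref{lem:local}(e).
\item \emph{Rule (R2).} The motion of the left end is Lemma~\ref{lem:local}(a). If the interval begins with four clear sites, parts (a) and (c) together keep the left end fixed. For the right end, trim one site, so that the next site $j$ is unlocked and hence guarded. Part (d) then advances the end by one site per step.

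A $+$ mark creates no locked site. By part (f), a chosen site inside a calm region is safe, so an idle $-$ mark there creates none either. A fault can create locked sites only within distance $3$ of itself. So it cuts the interval at a cost of $O(1)$ sites, also when it lies at an end.
\item \emph{Rule (R3).} By part (f), a seed inside a calm region sits on a safe site $n$. It therefore makes $[n-1,n+1]$ clear. The growth of this interval is Lemma~\ref{lem:local}(c).
\end{itemize}

When two intervals meet in the continuum, their trimmed versions overlap $o(M)$ steps later. Each interval $B_j$ has positive limiting length whenever it has to withstand locked sites on its left. There are only finitely many steps, so the errors add up to $o(M)$. This proves the claim. In particular \eqref{eq:block} holds once $M$ is large.

Now take any sequence of parameters with $p\to0$ and $q\le p/2$, and any sequence of admissible $\zeta_0$. By Skorokhod's representation theorem we may assume that the relabeled marks converge almost surely. The claim shows that the probability of \eqref{eq:block} has lower limit at least $1-\delta/2$. This gives the required $p_0$.

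\subsection{Large $p$}

Let $p\ge p_0$, and put $H=8N$ and $m=\lfloor N/2\rfloor$. Consider the event that the box $[0,8N]\times[0,H]$ contains no $-$ mark, and that every diagonal segment $\{(n+i,t-i):1\le i\le m\}$ in the box contains a $+$ mark. Its complement has probability at most
\[(8N+1)^2\big(q+(1-p_0)^m\big).\]
Choose first $N\ge10$ and then $q_0$ so that this is at most $\delta$.

On this event $\eta_t\subseteq\zeta_t$ inside the box. We show by induction on $t\le H$ that
\[\zeta_t\text{ is calm on }[0,3N+\lfloor t/2\rfloor]\quad\text{and clear on }[0,2N+t/2].\]
This implies \eqref{eq:block}.

The sites $0,1,2$ stay clear by Lemma~\ref{lem:local}(c), and the rest of the calm interval stays calm by part (a). By part (d), the site just beyond the calm interval is guarded after one step and unlocked after two. This proves the first assertion.

For the second, suppose that $n\in\zeta_t$ with $3\le n\le2N+t/2$. By part (b), $n+1\in\eta_{t-1}$. So $n+1\in\zeta_{t-1}$, and $(n+1,t-1)$ has no $+$ mark. We can repeat this $\min(m,t)$ times, because $n+i+1\le3N+\lfloor(t-i)/2\rfloor$ for $i\le m$. If $t\ge m$, we obtain a diagonal segment without a $+$ mark. If $t<m$, we obtain $n+t\in\zeta_0$ with $n+t\le3N$. Both are impossible. This completes the proof of Proposition~\ref{prop:block}. \qed

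\section{Proof of Ergodicity}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By symmetry we may assume $p\ge2q$. We apply Proposition~\ref{prop:block} with a value of $\delta$ fixed in Step 1.

\paragraph{Step 1: Comparison with oriented percolation.}
To $(i,k)\in\mathbb L$ attach the time $t_k=2+kH$ and the interval
\[I(i,k)=(2k+i)N+[0,3N].\]
The intervals $I(i\pm1,k+1)$ are contained in $(2k+i)N+[N,6N]$. Call $(i,k)$ \emph{occupied} if both $\zeta_{t_k}$ and $\zeta'_{t_k}$ are clear on $I(i,k)$. Call it \emph{closed} if it is occupied and the corresponding translate of \eqref{eq:block} fails for one of the two copies. Otherwise call it \emph{open}. Both children of an open occupied site are occupied.

Condition on the marks before time $t_k$. Each site of level $k$ is then open with probability at least $1-2\delta$. Its state depends only on marks within distance $3H$ of $(2k+i)N+[N,6N]$. Since $H\le800N$, these states have a range of dependence that does not depend on $\delta$. Apply Lemma~\ref{lem:LSS} level by level. For a small enough absolute constant $\delta$, the open sites dominate an independent site percolation to which Lemma~\ref{lem:OP} applies.

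Call $i\in4\Z$ a \emph{source} if all sites of $iN+[0,3N+1]$ carry a $+$ mark at time $1$. By Lemma~\ref{lem:local}(c), $(i,0)$ is then occupied. The sources are independent, have probability $p^{3N+2}>0$, and are independent of the dominated percolation.

\paragraph{Step 2: The copies agree between open paths.}
Suppose that the cluster of a source reaches level $k$, and let $l_k$ and $r_k$ be its extreme sites there. We claim that $\zeta_{t_k}=\zeta'_{t_k}$ on the convex hull of $I(l_k,k)\cup I(r_k,k)$.

This holds for $k=0$. Suppose that it holds for $k$ and that the cluster reaches level $k+1$. Let $l$ and $r$ be the extreme open sites of the cluster at level $k$, and put $o_l=(2k+l)N$ and $o_r=(2k+r)N$. At time $t_k$ the copies agree on $[o_l+N,o_r+2N]$. Until time $t_{k+1}$, both are clear on $o_l+[N,2N]$ and on $o_r+[N,2N]$. The rule has radius $3$ and the marks are shared, so agreement on $[o_l+N,o_r+2N]$ persists.

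At time $t_{k+1}$ both copies are also clear on $o_r+[N,6N]$. So they agree on $[o_l+N,o_r+6N]$, which is the hull of $I(l-1,k+1)\cup I(r+1,k+1)$. This proves the claim.

\paragraph{Step 3: Conclusion.}
Except on an event of probability exponentially small in $k$, the interval $[-k/4,k/4]$ contains a number of sources proportional to $k$. By Lemma~\ref{lem:OP} and a union bound, again up to an exponentially small probability, one of them has a cluster with $l_k\le-k/4$ and $r_k\ge k/4$.

By Step 2 the copies then agree on $2kN+[-kN/4,kN/4]$ at time $t_k$. For large $k$ it follows that $\eta_t(2kN)=\eta'_t(2kN)$ for all $t_k\le t\le t_{k+1}$. This estimate is uniform in the two initial configurations, so by translation it holds at every site. This proves the exponential bound.

An invariant measure exists by compactness. Starting one copy from it shows that every initial law converges to it.
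\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ring}]
As long as $6t+1\le n$, the pair $(\eta_t(i),\eta'_t(i))$ on the ring has the same law as on $\Z$ with periodic initial configurations. So the two copies differ somewhere with probability at most $nCe^{-ct}$. Take $t=\lceil(2/c)\log n\rceil$.
\end{proof}

\end{document}
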